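\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bX}{\boldsymbol{\Xi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RAN}{R_{\mathrm{AN}}}
\newcommand{\RDT}{R_{\mathrm{DT}}}
\allowdisplaybreaks[3]

\begin{document}
\title{Secrecy Capacity of MISO Channels with Imperfect Eavesdropper CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
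\maketitle

\begin{abstract}
Robust designs for multiple-input single-output (MISO) wiretap channels maximize a worst-case secrecy rate over Gaussian inputs. This paper proves a matching converse for all codes. Suppose the eavesdropper's channel lies in a ball that is centered at an arbitrary estimate and contains no multiple of the legitimate channel. We show that one Gaussian information beam and at most one Gaussian artificial-noise beam achieve the secrecy capacity exactly, for any number of transmit antennas and every power above an explicit threshold. When the radius is below an explicit bound, they do so at every power. The converse needs neither degradedness nor a single worst-case eavesdropper. With two transmit antennas, it extends at high power to every compact uncertainty set that contains no multiple of the legitimate channel. This extension fails with three antennas: we give six eavesdroppers for which non-Gaussian artificial noise is strictly better at all high powers.
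\end{abstract}

\section{Introduction}
A transmitter with several antennas can protect a message by steering it away from an eavesdropper and by directing noise toward her. Both measures rely on channel state information (CSI) for the eavesdropper's link, which is seldom accurate. It is therefore important to know the largest rate that stays secret for every channel consistent with the available estimate.

The wiretap channel was introduced by Wyner \cite{Wyner} and solved without a degradedness assumption by Csisz\'ar and K\"orner \cite{CK}. With perfect CSI, Gaussian inputs achieve the secrecy capacity of scalar \cite{LH} and multi-antenna \cite{KW,OH,LS} Gaussian channels, and artificial noise (AN) is not needed. Imperfect CSI leads to the compound wiretap channel \cite{Liang}, whose capacity is known only in special cases. These include degraded channels \cite{Liang,EU}, parallel channels \cite{LPV}, and spectral-norm models in which one eavesdropper channel is the worst \cite{SL,Abd}. Outside such cases the optimality of Gaussian inputs cannot be taken for granted. Discrete inputs can do better against a fading eavesdropper \cite{LYT}, and so can interference alignment when the legitimate channel is uncertain as well \cite{Khisti}.

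Work on robust transmit design has taken Gaussian inputs as given. Huang and Swindlehurst \cite{HS} maximized the worst-case secrecy rate of a multiple-input single-output (MISO) channel under a norm-bounded mismatch, and found that mismatch makes jamming useful. Li and Ma \cite{LM} optimized the signal covariance jointly with that of AN \cite{GN} generated by the transmitter. They reduced the problem to a line search over semidefinite programs and showed that a single information beam suffices. These results give achievable rates. To our knowledge, no matching converse has been published for the regime in which the mismatch calls for AN. The converse for AN in \cite{BU} concerns a known eavesdropper and receiver-side power constraints.

In this paper, we prove such a converse for the direct transmission model of \cite{HS}. Let $\Gamma$ and $\gamma$ be the signal to interference-plus-noise ratios (SINRs) of the legitimate receiver and the worst eavesdropper under the best Gaussian design with AN. Our main result, Theorem~\ref{th:ball}, states that this design achieves the secrecy capacity whenever
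\[
\Gamma\ge 7(1+\gamma)^2 .
\]
If the uncertainty ball contains no multiple of the legitimate channel, the condition holds above an explicit power. Together with a low-power converse, it determines the capacity at all powers when the mismatch is small. Theorem~\ref{th:two} proves high-power optimality for uncertainty sets of arbitrary shape with two transmit antennas. Theorem~\ref{th:three} shows that this fails with three.

The converse uses genie-aided bounds of the kind found in \cite{KW,OH}, channel enhancement \cite{WSS,LS}, and auxiliary receivers \cite{GoN}. From these we build a family of bounds, each of which equals the Gaussian rate plus an error that measures how far the code is from Gaussian. The main step is to combine two members of the family so that the slack in each covers the error in the other.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:gauss} describes the optimal Gaussian design. The converse is stated in Section~\ref{sec:conv}. It is applied to norm-bounded mismatch in Section~\ref{sec:ball} and to general uncertainty sets in Section~\ref{sec:gen}. Section~\ref{sec:num} evaluates the thresholds, and Section~\ref{sec:con} concludes.

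Throughout, $(\cdot)^*$ and $(\cdot)^H$ denote the conjugate and the conjugate transpose, $\be_i$ is the $i$th unit column vector, and $\preceq$ is the semidefinite order. Channels are row vectors, and logarithms are natural.

\section{System Model}\label{sec:model}
Alice has $N_a\ge2$ antennas, while Bob and Eve have one each.

\subsection{Secrecy Capacity}
The received signals are
\begin{equation}
y_b=\bh_b\mathbf{x}+n_b,\qquad y_e=\bh_e\mathbf{x}+n_e,
\end{equation}
with $\mathcal{CN}(0,1)$ noise. The channel $\bh_b\neq\mathbf 0$ is known. The channel $\bh_e$ is constant, and Alice knows only that it belongs to a compact set $\mathcal H$. A code of length $n$ maps a uniform message $W$ to the input, possibly at random, with $\frac1n\sum_i\mathbb E\|\mathbf x_i\|^2\le P$. A rate is achievable if, along a sequence of such codes, Bob's error probability and $\sup_{\bh_e\in\mathcal H}\frac1nI(W;y_e^n)$ tend to zero. The secrecy capacity $C(P)$ is the supremum of the achievable rates.

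\subsection{Gaussian Signaling}
Let Alice send a Gaussian signal with covariance $\bQ_x$ and independent Gaussian AN with covariance $\bQ_z$. The SINRs at Bob and at the worst Eve are
\begin{equation}
\Gamma=\frac{\bh_b\bQ_x\bh_b^H}{1+\bh_b\bQ_z\bh_b^H},\qquad
\gamma=\max_{\bh_e\in\mathcal H}\frac{\bh_e\bQ_x\bh_e^H}{1+\bh_e\bQ_z\bh_e^H}.
\end{equation}
We define
\begin{equation}\label{eq:ran}
\RAN(P)=\max_{\substack{\bQ_x,\bQ_z\succeq0\\ \tr(\bQ_x+\bQ_z)\le P}}\log\frac{1+\Gamma}{1+\gamma}.
\end{equation}
Imposing $\bQ_z=\mathbf 0$ gives the direct transmission (DT) rate $\RDT(P)$ of \cite{HS}.

\subsection{Channel Mismatch}\label{sec:mis}
The norm-bounded model is
\begin{equation}\label{eq:ball}
\mathcal H=\{\bh_e:\|\bh_e-\tilde\bh_e\|\le\epsilon\},\qquad \tilde\bh_e\ne\mathbf0,\quad\epsilon>0.
\end{equation}
We write $\beta_b=\|\bh_b\|$ and $\beta_e=\|\tilde\bh_e\|$, and define $\theta\in[0,\pi/2]$ by $|\bh_b\tilde\bh_e^H|=\beta_b\beta_e\cos\theta$. The ball contains no multiple of $\bh_b$ exactly when $\epsilon<\beta_e\sin\theta$.

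For this model it is enough to prove converses with $N_a=2$. Take a two-dimensional subspace containing $\bh_b$ and $\tilde\bh_e$. Discarding the eavesdroppers outside it cannot reduce the capacity, and leaves a two-antenna channel. A Gaussian design for that channel works equally well for the original one, since the projection of the ball onto the subspace lies in the ball. Conversely, projecting a design onto the subspace preserves $\Gamma$ and increases neither the power nor the SINR of any remaining Eve. Thus the two channels have the same $\RAN$ and $\RDT$, and an optimal design projects to an optimal design with the same $\Gamma$ and $\gamma$.

\section{Robust Gaussian Transmission}\label{sec:gauss}
We begin with the optimality conditions for \eqref{eq:ran}. The rank-one property below is known \cite{LM}.

\begin{proposition}\label{pr:kkt}
Let $(\bQ_x,\bQ_z)$ solve \eqref{eq:ran} with $\Gamma>\gamma$. Put $\bQ=\bQ_x+\bQ_z$ and $\bJ(\bh)=\bh^H\bh/(1+\bh\bQ\bh^H)$. There are finitely many $\bh_j\in\mathcal H$ with SINR $\gamma$, positive weights $\lambda_j$ summing to one, and $\mu>0$ such that, with $\bJ_b=\bJ(\bh_b)$ and $\bJ_e=\sum_j\lambda_j\bJ(\bh_j)$,
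\begin{subequations}\label{eq:kkt}
\begin{align}
\bM_x&:=\bJ_b-\bJ_e\preceq\mu\bI, &(\bM_x-\mu\bI)\bQ_x&=\mathbf0,\label{eq:kx}\\
\bM_z&:=\gamma\bJ_e-\Gamma\bJ_b\preceq\mu\bI, &(\bM_z-\mu\bI)\bQ_z&=\mathbf0.\label{eq:kz}
\end{align}
\end{subequations}
Moreover, $\tr\bQ=P$ and $\bQ_x=\bw\bw^H$ for some $\bw$. For the DT problem the same holds, except for the conditions on $\bM_z$.
\end{proposition}
\begin{IEEEproof}
The objective is a minimum over $\bh_e$ of smooth functions. At a worst-case $\bh_e$, the gradients in $\bQ_x$ and $\bQ_z$ are $\bJ_b-\bJ(\bh_e)$ and $\gamma\bJ(\bh_e)-\Gamma\bJ_b$. By Danskin's theorem, no feasible direction has a positive inner product with all these gradients. By the minimax and Carath\'eodory theorems, some finite convex combination $(\bM_x,\bM_z)$ of them has a nonpositive inner product with every feasible direction. The design therefore maximizes this linear functional over the feasible set. This gives \eqref{eq:kkt} with $\mu\ge0$ and $\mu(P-\tr\bQ)=0$. Since
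\[
\mu\tr\bQ_x=\tr(\bM_x\bQ_x)=\frac{\Gamma}{1+\Gamma}-\frac{\gamma}{1+\gamma}>0,
\]
we have $\mu>0$. Finally, $\mu\bI-\bM_x$ is a positive definite matrix minus a rank-one matrix, so its null space has dimension at most one.
\end{IEEEproof}

With $\bQ_x=\bw\bw^H$, Bob sees a scalar Gaussian channel with SINR $\Gamma$. Every Eve sees a degraded version of one scalar Gaussian channel with SINR $\gamma$. A single wiretap code \cite{LH} thus serves for all of $\mathcal H$, and
\begin{equation}\label{eq:ach}
\RDT(P)\le\RAN(P)\le C(P).
\end{equation}

Now let $N_a=2$ and $\Gamma>\gamma>0$. We choose coordinates adapted to the design. Since $\bw^H(\bM_z-\mu\bI)\bw<0$, the null space of $\bM_z-\mu\bI$ does not contain $\bw$. There are two cases.
\begin{itemize}
\item If $\bQ_z\neq\mathbf0$, then $\bQ_z=\bu\bu^H$ with $\bu$ linearly independent of $\bw$. We set $q=1$.
\item If $\bQ_z=\mathbf0$, we set $q=0$ and $\bu=\bu_0+c\bw$, where $\bu_0$ is a unit vector orthogonal to $\bw$. We choose $c$ so that $\bw^H(\bM_x-\bM_z)\bu=0$. This is possible because $\bw^H(\bM_x-\bM_z)\bw=\Gamma-\gamma$.
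\end{itemize}
Write the input of an arbitrary code as $\mathbf x_i=\bw S_i+\bu U_i$, with $S,U\in\mathbb C^n$. For a channel $\bh$ whose SINR under the design is $s>0$, put
\begin{equation}\label{eq:m}
m(\bh)=\frac{(\bh\bw)^*(\bh\bu)}{1+q|\bh\bu|^2},\qquad\text{so that}\qquad
|m(\bh)|^2=\frac{s|\bh\bu|^2}{1+q|\bh\bu|^2}.
\end{equation}
After scaling, the block received through $\bh$ is
\begin{equation}\label{eq:T}
T_q(s,m)=sS+mU+\sqrt{s-q|m|^2}\,N,
\end{equation}
where $m=m(\bh)$ and $N\sim\mathcal{CN}(\mathbf0,\bI)$ is independent of $(W,S,U)$. With $m_j=m(\bh_j)$, define
\begin{equation}\label{eq:mv}
\bar m=\sum_j\lambda_jm_j,\qquad v=\sum_j\lambda_j|m_j-\bar m|^2,\qquad \br_m=\begin{bmatrix}1\\-m^*\end{bmatrix},
\end{equation}
\begin{equation}\label{eq:L}
\bL=\sum_j\lambda_j\frac{\br_{m_j}\br_{m_j}^H}{1+\gamma}-\frac{\br_{\bar m}\br_{\bar m}^H}{1+\Gamma}
=\frac{\Gamma-\gamma}{(1+\gamma)(1+\Gamma)}\br_{\bar m}\br_{\bar m}^H+\frac{v}{1+\gamma}\be_2\be_2^H,
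\end{equation}
and let $\bX=[\bw\ \bu]^H[\bw\ \bu]$.

\begin{lemma}\label{le:co}
We have $m(\bh_b)=\bar m$, and $\bL$ and $\mu\bX$ have the same first column. If \eqref{eq:kz} holds, then $\bL\preceq\mu\bX$, with equality when $q=1$.
\end{lemma}
\begin{IEEEproof}
Direct calculation gives
\[
[\bw\ \bu]^H\bJ(\bh)[\bw\ \bu]=\frac1{1+s}\begin{bmatrix}s&m\\m^*&|m|^2/s\end{bmatrix}.
\]
Hence $m(\bh_b)-\bar m=\bw^H(\bM_x-\bM_z)\bu$. This vanishes by \eqref{eq:kkt} if $q=1$, and by the choice of $c$ if $q=0$. It follows that $\Lambda_{11}=\bw^H\bM_x\bw$, $\Lambda_{12}=\bw^H\bM_x\bu$ and $\Lambda_{22}=\bu^H\bM_z\bu$. Now apply \eqref{eq:kkt}.
\end{IEEEproof}

\section{A Converse for General Codes}\label{sec:conv}
The following inequality is the core of the paper. It compares one channel of the form \eqref{eq:T} with an average of others, for an arbitrary input distribution.

\begin{proposition}\label{pr:key}
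Let $W,S,U$ have any joint distribution in which $S,U\in\mathbb C^n$ have finite second moments. Put $\bK=\frac1n\sum_i\mathbb E\{[S_i\ U_i]^T[S_i^*\ U_i^*]\}$. Let $q\in\{0,1\}$ and $\Gamma>\gamma>0$. Let finitely many $m_j$ with $q|m_j|^2<\gamma$ have positive weights $\lambda_j$ summing to one, and define $\bar m$, $v$ and $\bL$ by \eqref{eq:mv} and \eqref{eq:L}.

(i) If, for some $\kappa\ge1$,
\begin{equation}\label{eq:cond}
\max_j|m_j|^2\le\kappa\min_j|m_j|^2\qquad\text{and}\qquad\Gamma\ge7\kappa(1+\kappa\gamma)^2,
\end{equation}
then
\begin{multline}\label{eq:key}
\frac1nI(W;T_q(\Gamma,\bar m))-\frac1n\sum_j\lambda_jI(W;T_q(\gamma,m_j))\\
\le\log\frac{1+\Gamma}{1+\gamma}+\tr\big[\bL(\bK-\mathrm{diag}(1,q))\big].
\end{multline}

(ii) If $q=0$, then \eqref{eq:key} holds without assuming \eqref{eq:cond}, provided that $\bL$ is replaced by $\bL'=\bL+\frac{v}{\Gamma-\gamma}\be_2\be_2^H$.
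\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:key}.
\end{IEEEproof}

The optimality conditions are exactly what is needed to remove the last term in \eqref{eq:key}.

\begin{proposition}\label{pr:cert}
Let $N_a=2$, and use the quantities of Section~\ref{sec:gauss} with $\Gamma>\gamma>0$.

(i) If a solution of \eqref{eq:ran} satisfies \eqref{eq:cond}, then $C(P)=\RAN(P)$.

(ii) If a solution of the DT problem satisfies $vP(1+\Gamma)^2\le(\Gamma-\gamma)^2$, then $C(P)=\RDT(P)$.
\end{proposition}
\begin{IEEEproof}
Consider a sequence of codes achieving a rate $R$. By Lemma~\ref{le:co}, Bob receives $T_q(\Gamma,\bar m)$, and the Eve with channel $\bh_j$ receives $T_q(\gamma,m_j)$. By Fano's inequality and secrecy, the left side of \eqref{eq:key} is at least $R-o(1)$. The power constraint reads $\tr(\bX\bK)\le P$.

For (i), Lemma~\ref{le:co} gives $\bL\preceq\mu\bX$ and $\tr[\bL\,\mathrm{diag}(1,q)]=\mu\tr\bQ=\mu P$. The last term in \eqref{eq:key} is then at most $\mu(\tr(\bX\bK)-P)\le0$.

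For (ii), the same argument applies once $\bL'\preceq\mu\bX$. These two matrices have the same first column, so we compare the Schur complements of their $(1,1)$ entries. These are $v/(1+\gamma)+v/(\Gamma-\gamma)$ and $\mu$, respectively, and $\mu=\Lambda_{11}/P$. The resulting inequality is the stated hypothesis.

In both cases \eqref{eq:ach} completes the proof.
\end{IEEEproof}

\section{Secrecy Capacity with Norm-Bounded Mismatch}\label{sec:ball}
For a ball, the worst-case eavesdroppers form a circle or a single point. This lets us choose the $\bh_j$ so that $\kappa=1$, and leads to the main result.

\begin{theorem}\label{th:ball}
Consider the model \eqref{eq:ball} with any $N_a\ge2$.

(a) If a solution of \eqref{eq:ran} has $\Gamma\ge7(1+\gamma)^2$, then $C(P)=\RAN(P)$. In particular, this holds whenever $\RAN(P)\ge\frac12\log\big(8(1+\beta_b^2P)\big)$.

(b) If $\epsilon<\beta_e\sin\theta$ and $\eta=\epsilon/(\beta_e\sin\theta)$, then $C(P)=\RAN(P)$ whenever
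\begin{equation}\label{eq:hi}
1+\beta_b^2P\sin^2\theta\ge\frac{8}{(1-\eta)^4\sin^2\theta}.
\end{equation}

(c) $C(P)=\RAN(P)=\RDT(P)$ whenever
\begin{equation}\label{eq:lo}
1+\beta_b^2P\sin^2\theta\le\frac{\beta_b^2\sin^2\theta-\epsilon^2}{\epsilon\beta_e}.
\end{equation}

(d) $C(P)=\RAN(P)$ for every $P>0$ if
\begin{equation}\label{eq:all}
\epsilon\le\frac{\sin^4\theta}{12}\min\{\beta_e,\ \beta_b^2/\beta_e\}.
\end{equation}

In each case, one information beam and at most one AN beam achieve the capacity.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:ball}.
\end{IEEEproof}

In these regimes the algorithm of \cite{LM} computes the secrecy capacity itself. The theorem also applies when a helper sends fixed Gaussian jamming in the null space of its channel to Bob, as in \cite{HS}. The worst-case jamming power at Eve then simply rescales $\tilde\bh_e$ and $\epsilon$.

Some restriction on $P$ or $\epsilon$ is necessary. If $\nu$ is the largest eigenvalue of $\bQ_x$, then
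\begin{equation}\label{eq:weak}
\Gamma\le\beta_b^2\nu,\qquad \gamma\ge\frac{\epsilon^2\nu}{1+(\beta_e+\epsilon)^2\tr\bQ_z}.
\end{equation}
For $\beta_b<\epsilon<\beta_e\sin\theta$, it follows that $\RAN(P)=0$ at small $P$. However, $C(P)>0$ for every $P>0$, by time sharing between silence and a high-power code.

\section{General Uncertainty Sets}\label{sec:gen}
Proposition~\ref{pr:key} assumes no symmetry of $\mathcal H$. The next result therefore covers uncertainty regions of any shape, as well as any finite collection of non-colluding eavesdroppers.

\begin{theorem}\label{th:two}
Let $N_a=2$, and let $\mathcal H$ be any compact set that contains no multiple of $\bh_b$. Then $C(P)=\RAN(P)$ for all sufficiently large $P$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:two}.
\end{IEEEproof}

With three antennas a new effect appears. The optimal AN can occupy two dimensions and leak slightly into Bob's receiver. It can then be reshaped so that it stays Gaussian at every Eve but not at Bob, who benefits from the change.

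\begin{theorem}\label{th:three}
Let $N_a=3$, $\bh_b=(1,0,0)$ and
\[
\mathcal H=\{(1,0,\pm1),\ (1,1,\pm0.1),\ (1,2,\pm0.1)\}.
\]
Then $C(P)>\RAN(P)$ for every $P\ge120$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:three}.
\end{IEEEproof}

\section{Numerical Results}\label{sec:num}
We evaluate the conditions of Theorem~\ref{th:ball} for $\beta_b=\beta_e=2$ and $\theta=60^\circ$. These norms are typical of four antennas with unit-variance gains. Table~\ref{tab} lists the powers at which the capacity is determined, rounded conservatively. Its last two rows use mismatch levels considered in \cite{HS}.

\begin{table}[ht]
\caption{Powers at which Theorem~\ref{th:ball} gives the secrecy capacity}\label{tab}
\centering
\begin{tabular}{c|c}
Mismatch & Range of $P$\\ \hline
$\epsilon\le0.093$ & all $P$\\
$\epsilon=0.3$ & $P\le1.0$ dB or $P\ge8.7$ dB\\
$\epsilon^2=0.5$ & $P\le-6.0$ dB or $P\ge14.6$ dB\\
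$\epsilon^2=1.5$ & $P\ge26.9$ dB
\end{tabular}
\end{table}

The loss from omitting AN can be large. For $\epsilon^2=0.5$, \eqref{eq:weak} limits $\RDT$ to $\log_2(\beta_b^2/\epsilon^2)=3$ bits at every power. By \eqref{eq:lb} below, the capacity at $30$ dB exceeds $10$ bits.

\section{Conclusions}\label{sec:con}
We proved that robust Gaussian beamforming with AN achieves the secrecy capacity of the MISO channel with norm-bounded mismatch. The result holds at all powers for small mismatch, and above an explicit power whenever the ball contains no multiple of Bob's channel. High-power optimality extends to general uncertainty sets with two transmit antennas, but not with three. For larger balls, the capacity at powers not covered by Theorem~\ref{th:ball} remains undetermined. We also did not address the optimal signaling of a separate helper.

\appendices
\section{Proof of Proposition \ref{pr:key}}\label{ap:key}
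We take $q=1$ until the last subsection.

\subsection{Notation and Known Inequalities}
Let $X=(S,U)$. Matrices and row vectors of size two act on $X$ letter by letter. For a $2\times2$ matrix $\bA\succeq0$, let $O_{\bA}=\bA^{1/2}X+N$ with independent standard Gaussian noise. Every linear Gaussian observation of $X$ is equivalent to some $O_{\bA}$, and the matrices $\bA$ of conditionally independent observations add.

The \emph{reference law} is the one under which all entries of $S$ and $U$ are independent $\mathcal{CN}(0,1)$. For a noisy linear function $V$ of $X$, let $D(V)$ be $1/n$ times the relative entropy of its actual law with respect to its reference law. Put
\[
f(\bA)=\tfrac1nI(W;O_{\bA}),\qquad \iota(\bA)=\tfrac1nI(X;O_{\bA}),\qquad\Phi(\bA)=D(O_{\bA}).
\]
All three are finite, and $\iota(\bA)-f(\bA)=\frac1nI(X;O_{\bA}|W)$. If $\bA\preceq\bA'$, then $O_{\bA}$ is a degraded version of $O_{\bA'}$, so
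\begin{equation}\label{eq:mono}
\Phi(\bA)\le\Phi(\bA'),\qquad 0\le f(\bA')-f(\bA)\le\iota(\bA')-\iota(\bA).
\end{equation}
Expanding the relative entropy gives
\begin{equation}\label{eq:exp}
\iota(\bA)=\log\det(\bI+\bA)+\tr\big[(\bI-(\bI+\bA)^{-1})(\bK-\bI)\big]-\Phi(\bA).
\end{equation}
We use three known facts.
\begin{itemize}
\item[F1)] For every input with finite second moments, $I(X;O_{\bA})$ is concave in $\bA\succeq0$ \cite{Lam,RPD}. Conditioning on $W$ shows that $\iota-f$ is concave too.
\item[F2)] Suppose a random vector has relative entropy $d$ with respect to $\mathcal{CN}(\mathbf a,c\bI)$. After independent $\mathcal{CN}(\mathbf0,c'\bI)$ noise is added, its relative entropy with respect to $\mathcal{CN}(\mathbf a,(c+c')\bI)$ is at most $dc/(c+c')$. This is the entropy decay implied by the Gaussian logarithmic Sobolev inequality \cite{Gross}.
\item[F3)] Suppose $\xi\in\mathbb C^n\times\mathbb C^n$ has reference law $\mathcal{CN}(\mathbf0,c\bI)$. If $\bz_j\in\mathbb C^2$ are unit row vectors with $\sum_j\lambda_j\bz_j^H\bz_j\preceq\ell\bI$, then $\sum_j\lambda_jD(\bz_j\xi)\le\ell D(\xi)$. This is the entropic Brascamp--Lieb inequality \cite{CCE}. It follows by integrating the same bound for relative Fisher information along the Ornstein--Uhlenbeck flow.
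\end{itemize}

For $s>0$, $m\in\mathbb C$ and $0\le\tau<1$, define
\begin{equation}\label{eq:A}
\bA(s,m,\tau)=\begin{bmatrix}s&0\\0&-1\end{bmatrix}+\frac1{1-\tau}\begin{bmatrix}|m|^2&m\\m^*&1\end{bmatrix}.
\end{equation}
This matrix is nondecreasing in $s$ and $\tau$, and is positive semidefinite exactly when $\tau\ge|m|^2/s$. At $\tau=|m|^2/s$ it is the matrix of $T_1(s,m)$. Multiplication verifies that
\begin{equation}\label{eq:B}
\bB(s,m,\tau):=(\bI+\bA(s,m,\tau))^{-1}=\frac{\br_m\br_m^H}{1+s}+(1-\tau)\be_2\be_2^H,
\end{equation}
and that $\det(\bI+\bA(s,m,\tau))=(1+s)/(1-\tau)$. We write $f(s,m,\tau)$ for $f(\bA(s,m,\tau))$, and likewise for $\iota$ and $\Phi$. Then \eqref{eq:exp} becomes
\begin{equation}\label{eq:master}
\iota(s,m,\tau)=\log(1+s)-\frac{\br_m^H(\bK-\bI)\br_m}{1+s}+\chi(\tau)-\Phi(s,m,\tau),
\end{equation}
where $\chi(\tau)=-\log(1-\tau)+K_{11}-1+\tau(K_{22}-1)$ does not depend on $s$ or $m$. Finally, set
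\[
\Psi(s,m)=\frac1nI(W;T_1(s,m))-\log(1+s)+\frac{\br_m^H(\bK-\bI)\br_m}{1+s}.
\]
By \eqref{eq:L}, inequality \eqref{eq:key} is the statement
\begin{equation}\label{eq:goal}
\Psi(\Gamma,\bar m)\le\sum_j\lambda_j\Psi(\gamma,m_j).
\end{equation}

\subsection{Three Comparison Lemmas}
The first lemma raises the SINR of an eavesdropper.

\begin{lemma}\label{le:up}
If $|m|^2<s\le s'$ and $\tau=|m|^2/s$, then
\[
\Psi(s,m)-\Psi(s',m)\ge\Phi(s',m,\tau)-\Phi(s,m,\tau)\ge0.
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:mono},
\[
f(s',m,|m|^2/s')\le f(s',m,\tau)\le f(s,m,\tau)+\iota(s',m,\tau)-\iota(s,m,\tau).
\]
Substitute \eqref{eq:master}.
\end{IEEEproof}

The second compares eavesdroppers that share a value of $\tau$ with an enhanced version of Bob.

\begin{lemma}\label{le:av}
Let $0<\tau<1$ and $s_j=|m_j|^2/\tau>0$. If $\sum_j\lambda_js_j\le(1-\tau)\Gamma$, then $\tau\ge|\bar m|^2/\Gamma$ and
\[
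\sum_j\lambda_j\Psi(s_j,m_j)-\Psi(\Gamma,\bar m)\ge\Phi(\Gamma,\bar m,\tau)-\sum_j\lambda_j\Phi(s_j,m_j,\tau).
\]
\end{lemma}
\begin{IEEEproof}
The matrices $\sum_j\lambda_j\bA(s_j,m_j,\tau)$ and $\bA(\Gamma,\bar m,\tau)$ differ only in the $(1,1)$ entry. That entry is $\sum_j\lambda_js_j/(1-\tau)\le\Gamma$ in the first and at least $\Gamma$ in the second. So the second dominates the first. In particular it is positive semidefinite, which gives $\tau\ge|\bar m|^2/\Gamma$. Using \eqref{eq:mono}, and then the concavity and monotonicity of $\iota-f$, we get
\begin{align*}
f(\Gamma,\bar m,|\bar m|^2/\Gamma)-\sum_j\lambda_jf(s_j,m_j,\tau)
&\le f(\Gamma,\bar m,\tau)-\sum_j\lambda_jf(s_j,m_j,\tau)\\
&\le\iota(\Gamma,\bar m,\tau)-\sum_j\lambda_j\iota(s_j,m_j,\tau).
\end{align*}
Substitute \eqref{eq:master}. The terms $\chi(\tau)$ cancel.
\end{IEEEproof}

The third controls the error in Lemma~\ref{le:av} when $\tau$ is small.

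\begin{lemma}\label{le:cmp}
(a) If $s<\Gamma$ and $\tau'=\tau+|m-\bar m|^2/(\Gamma-s)<1$, then $\bA(s,m,\tau)\preceq\bA(\Gamma,\bar m,\tau')$.

(b) If $|\bar m|^2/\Gamma\le\tau_1\le\tau'\le\tau_2<1$ and $\tau_1<\tau_2$, then
\[
\Phi(\Gamma,\bar m,\tau')\le\Phi(\Gamma,\bar m,\tau_1)+\frac{\tau'-\tau_1}{\tau_2-\tau_1}\Phi(\Gamma,\bar m,\tau_2).
\]
\end{lemma}
\begin{IEEEproof}
(a) For $\mathbf x\in\mathbb C^2$ we have $\br_{\bar m}^H\mathbf x=\br_m^H\mathbf x+(m-\bar m)x_2$. By the Cauchy--Schwarz inequality,
\[
\frac{|\br_{\bar m}^H\mathbf x|^2}{1+\Gamma}\le\frac{|\br_m^H\mathbf x|^2}{1+s}+\frac{|m-\bar m|^2|x_2|^2}{\Gamma-s}.
\]
Thus $\bB(\Gamma,\bar m,\tau')\preceq\bB(s,m,\tau)$, and inversion gives the claim.

(b) Let $O_1$ be the observation with matrix $\bA(\Gamma,\bar m,\tau_1)$. By \eqref{eq:A}, increasing $\tau_1$ to $\tau$ amounts to also observing $\bar m^*S+U$ in independent noise of variance $(1-\tau)(1-\tau_1)/(\tau-\tau_1)$. Under the reference law and given $O_1$, \eqref{eq:B} shows that $\bar m^*S+U$ is Gaussian with variance $1-\tau_1$ per letter. The extra observation therefore has conditional reference variance $(1-\tau_1)^2/(\tau-\tau_1)$. The one for $\tau'$ is obtained from the one for $\tau_2$ by adding noise. Applying F2 for each value of $O_1$, together with the chain rule, gives
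\[
\Phi(\Gamma,\bar m,\tau')-\Phi(\Gamma,\bar m,\tau_1)\le\frac{\tau'-\tau_1}{\tau_2-\tau_1}\big[\Phi(\Gamma,\bar m,\tau_2)-\Phi(\Gamma,\bar m,\tau_1)\big].
\]
The claim follows since $\Phi\ge0$.
\end{IEEEproof}

\subsection{Proof of Part (i) for $q=1$}
If one $m_j$ is zero, then all are zero by \eqref{eq:cond}, and Lemma~\ref{le:up} gives \eqref{eq:goal}. Otherwise put
\[
\tau_0=\min_j|m_j|^2/\gamma\in(0,1),\qquad\hat\gamma=\kappa\gamma,\qquad\gamma_j=|m_j|^2/\tau_0\in[\gamma,\hat\gamma].
\]
Lemma~\ref{le:up} gives $\Psi(\gamma_j,m_j)\le\Psi(\gamma,m_j)$. It therefore suffices to prove that
\[
\Delta:=\sum_j\lambda_j\Psi(\gamma_j,m_j)-\Psi(\Gamma,\bar m)\ge0.
\]
Let $k\ge1$ satisfy $k\hat\gamma\le(1-\tau_0/k)\Gamma$. Applying Lemma~\ref{le:up} from $\gamma_j$ to $k\gamma_j$, and then Lemma~\ref{le:av} with $\tau=\tau_0/k$, gives
\begin{equation}\label{eq:fam}
\Delta\ge\Phi(\Gamma,\bar m,\tau_0/k)-\sum_j\lambda_j\Phi(k\gamma_j,m_j,\tau_0/k)+\sum_j\lambda_j\sigma_j(k),
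\end{equation}
where
\[
\sigma_j(k)=\Phi(k\gamma_j,m_j,\tau_0)-\Phi(\gamma_j,m_j,\tau_0)\ge0.
\]
We use \eqref{eq:fam} at $k=2$ and at
\[
k_1=1+\frac{(1+\gamma)(1+4\hat\gamma)}{\gamma}\ge6+4\gamma+\frac1\gamma\ge10.
\]
Both values are admissible, because \eqref{eq:cond} gives $2\hat\gamma\le\Gamma/2$ and
\begin{equation}\label{eq:k1}
k_1\hat\gamma\le4\kappa(1+\hat\gamma)^2\le\tfrac47\Gamma,\qquad\Gamma-k_1\hat\gamma\ge3(1+\hat\gamma)^2.
\end{equation}
Write $\tau_1=\tau_0/k_1$ and $\tau_2=\tau_0/2$, so that $\tau_2-\tau_1\ge0.4\tau_0$.

The two bounds will be linked by a single relative entropy. With independent standard Gaussian vectors $N_0,N_1,N_2$, define
\[
\tilde U=\sqrt{\tau_0}\,U+\sqrt{1-\tau_0}\,N_0,\qquad V=(S,\tilde U),\qquad\xi=V+\sqrt b\,(N_1,N_2),
\]
where $b=1/(1+4\hat\gamma)$. The reference law of $\xi$ is $\mathcal{CN}(\mathbf0,(1+b)\bI)$. Put $c_j=m_j/\sqrt{\tau_0}$, so that $|c_j|^2=\gamma_j$, and let
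\[
\rho=\frac{v}{\tau_0(1+\hat\gamma)^2}.
\]

\emph{Step 1: the bound at $k=2$.} The channel $T_1(2\gamma_j,m_j)$ can be realized as $(2\gamma_j,c_j)V$ plus independent noise of variance $\gamma_j$. The vector $(2\gamma_j,c_j)\xi$ has the same form, with noise variance $b(4\gamma_j^2+\gamma_j)\le\gamma_j$. Data processing gives $\Phi(2\gamma_j,m_j,\tau_2)\le D(\xi)$. Dropping the terms $\sigma_j(2)$ from \eqref{eq:fam}, we obtain
\begin{equation}\label{eq:b2}
\Delta\ge\Phi(\Gamma,\bar m,\tau_2)-D(\xi).
\end{equation}

\emph{Step 2: the slack at $k=k_1$.} Consider the orthonormal row vectors
\[
\bz_j=\frac{(\gamma_j,c_j)}{\sqrt{\gamma_j(1+\gamma_j)}},\qquad\bz_j'=\frac{(1,-c_j)}{\sqrt{1+\gamma_j}}.
\]
The matrix $\bA(\gamma_j,m_j,\tau_0)$ describes the observation $Z_j=\gamma_jS+c_j\tilde U$, which is a multiple of $\bz_jV$. The matrix $\bA(k_1\gamma_j,m_j,\tau_0)$ describes $Z_j$ together with $\hat S_j=S+N'/\sqrt{t_j}$, where $t_j=(k_1-1)\gamma_j$ and $N'$ is fresh standard noise. Now
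\[
\sqrt{1+\gamma_j}\Big(\hat S_j-\frac{Z_j}{1+\gamma_j}\Big)=\bz_j'V+\sqrt{b_j}\,N',\qquad b_j=\frac{1+\gamma_j}{t_j}\le b,
\]
where the last inequality uses $\gamma_j\ge\gamma$.

Under the reference law, the two components of the pair $(\bz_jV,\ \bz_j'V+\sqrt{b_j}N')$ are independent. By the chain rule, $n\sigma_j(k_1)$ is thus the relative entropy of this pair with respect to a product measure. The factors of that measure are the actual law of the first component and the reference law of the second. Adding independent noise of variances $b$ and $b-b_j$ to the two components produces $(\bz_j\xi,\bz_j'\xi)$ in law. Data processing then gives
\[
\sigma_j(k_1)\ge D(\xi)-D(\bz_j\xi).
\]
The matrix $\sum_j\lambda_j\bz_j^H\bz_j$ has trace one, and
\[
\sum_j\lambda_j\bz_j^H\bz_j\succeq\frac1{1+\hat\gamma}\sum_j\lambda_j\begin{bmatrix}|c_j|^2&c_j\\c_j^*&1\end{bmatrix}.
\]
Its determinant is therefore at least $\rho$. Its smaller eigenvalue is then at least $\rho$, and its larger eigenvalue is at most $1-\rho$. By F3,
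\begin{equation}\label{eq:slack}
\sum_j\lambda_j\sigma_j(k_1)\ge\rho D(\xi).
\end{equation}

\emph{Step 3: the error at $k=k_1$.} Put $\tau_j'=\tau_1+|m_j-\bar m|^2/(\Gamma-k_1\gamma_j)$. By \eqref{eq:k1},
\[
\alpha_j:=\frac{\tau_j'-\tau_1}{\tau_2-\tau_1}\le\frac{|m_j-\bar m|^2}{1.2\,\tau_0(1+\hat\gamma)^2}.
\]
Since $|m_j-\bar m|^2\le4\tau_0\hat\gamma\le\tau_0(1+\hat\gamma)^2$, we have $\alpha_j<1$. Also $\alpha:=\sum_j\lambda_j\alpha_j\le\rho$. Both parts of Lemma~\ref{le:cmp} apply, and give
\[
\Phi(k_1\gamma_j,m_j,\tau_1)\le\Phi(\Gamma,\bar m,\tau_j')\le\Phi(\Gamma,\bar m,\tau_1)+\alpha_j\Phi(\Gamma,\bar m,\tau_2).
\]
Substituting this and \eqref{eq:slack} into \eqref{eq:fam} yields
\begin{equation}\label{eq:b1}
\Delta\ge\rho D(\xi)-\alpha\,\Phi(\Gamma,\bar m,\tau_2).
\end{equation}

\emph{Step 4: combining the bounds.} Adding $\alpha$ times \eqref{eq:b2} to \eqref{eq:b1} gives
\[
(1+\alpha)\Delta\ge(\rho-\alpha)D(\xi)\ge0.
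\]
This proves \eqref{eq:goal}.

\subsection{The Case $q=0$}
For small $\delta>0$, apply the case $q=1$ to the input $(S,U/\delta)$ and the parameters $\delta m_j$. Condition \eqref{eq:cond} is unchanged. The observations become $sS+mU+\sqrt{s-\delta^2|m|^2}\,N$, and the trace term in \eqref{eq:key} becomes $\tr(\bL\bK)-\Lambda_{11}-\delta^2\Lambda_{22}$. Mutual information is continuous in a positive noise variance, so letting $\delta\to0$ proves (i).

For (ii), first consider $q=1$. Put $\tau_j=|m_j|^2/\gamma$ and $\tau_j'=\tau_j+|m_j-\bar m|^2/(\Gamma-\gamma)$, and suppose that $\tau_j'<1$. By Lemma~\ref{le:cmp}(a), $\bA(\Gamma,\bar m,\tau_j')$ dominates the matrix of $T_1(\gamma,m_j)$. It is therefore positive semidefinite, so it also dominates the matrix of $T_1(\Gamma,\bar m)$. Equations \eqref{eq:mono} and \eqref{eq:master} give
\[
\Psi(\Gamma,\bar m)-\Psi(\gamma,m_j)\le\chi(\tau_j')-\chi(\tau_j).
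\]
Under the scaling above, $\tau_j$ and $\tau_j'$ are multiplied by $\delta^2$, and $K_{22}$ by $\delta^{-2}$. So $\tau_j'<1$ for small $\delta$, and the right side tends to $|m_j-\bar m|^2K_{22}/(\Gamma-\gamma)$. Averaging over $j$ proves (ii).

\section{Proof of Theorem \ref{th:ball}}\label{ap:ball}
By Section~\ref{sec:mis}, we may take $N_a=2$. Since $\epsilon>0$, every design with $\bQ_x\neq\mathbf0$ has $\gamma>0$.

(a) Let $\mathbf F=\bw\bw^H-\gamma\bQ_z$. Then $\bh\mathbf F\bh^H\le\gamma$ on the ball, with equality exactly at the worst-case channels. By the $\mathcal S$-procedure \cite{BV}, there is a $t\ge0$ such that
\[
p(\bh):=\gamma-\bh\mathbf F\bh^H-t\big(\epsilon^2-\|\bh-\tilde\bh_e\|^2\big)\ge0\qquad\text{for all }\bh.
\]
In particular, $t\bI\succeq\mathbf F$. The matrix $\mathbf F$ has exactly one positive eigenvalue. Hence $t>0$, and the null space of $t\bI-\mathbf F$ has dimension at most one. The zero set of $p$ is thus a point or a complex line. The worst-case channels are precisely the zeros of $p$ on the boundary of the ball. They form a set $\{\mathbf c+\zeta\mathbf d:|\zeta|=1\}$, possibly with $\mathbf d=\mathbf0$.

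On this set, $\bh^H\bh$ is a real-affine function of $\zeta$. Therefore $\bJ_e$ depends on the weights
\[
\lambda_j'=\frac{\lambda_j}{1+\bh_j\bQ\bh_j^H}
\]
only through their total mass and their barycenter in the unit disk. The function $|\bh\bu|^2$ is also real-affine in $\zeta$. Choose a chord of the unit circle through the barycenter along which this affine function is constant. Move the weights $\lambda_j'$ to the ends of the chord, keeping their mass and barycenter. The chord may reduce to a point.

This change preserves $\bJ_e$, and hence \eqref{eq:kkt} and $\bu$. It also preserves $\sum_j\lambda_j=\sum_j\lambda_j'+\tr(\bQ\bJ_e)$. All the $|\bh_j\bu|$ are now equal, so all the $|m_j|$ are equal by \eqref{eq:m}. Proposition~\ref{pr:cert}(i) with $\kappa=1$ proves the first claim.

For the second claim, $\Gamma\le\beta_b^2P$ gives
\[
\frac{1+\Gamma}{(1+\gamma)^2}=\frac{e^{2\RAN}}{1+\Gamma}\ge8,
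\]
so that $\Gamma\ge7(1+\gamma)^2$.

(b) Send the signal with power $(1-\eta)P$ in the null space of $\tilde\bh_e$. Send AN with power $\eta P$ in the null space of $\bh_b$. This design has
\[
\Gamma=(1-\eta)\beta_b^2P\sin^2\theta,\qquad
\gamma\le\frac{\epsilon^2(1-\eta)P}{(\beta_e\sin\theta-\epsilon)^2\eta P}=\frac{\eta}{1-\eta}.
\]
Therefore
\begin{equation}\label{eq:lb}
e^{\RAN(P)}\ge(1-\eta)^2(1+\beta_b^2P\sin^2\theta).
\end{equation}
Under \eqref{eq:hi}, it follows that
\[
e^{2\RAN}\ge\frac{8(1+\beta_b^2P\sin^2\theta)}{\sin^2\theta}\ge8(1+\beta_b^2P),
\]
and (a) applies.

(c) Condition \eqref{eq:lo} forces $\epsilon<\beta_b\sin\theta$, so beamforming in the null space of $\tilde\bh_e$ has a positive rate. Let $\bw$ be an optimal DT beam. It has $\Gamma>\gamma$ and $\|\bw\|^2=P$.

If $\tilde\bh_e\bw\ne0$, the maximizer of $|\bh_e\bw|$ over the ball is unique, so $v=0$.

If $\tilde\bh_e\bw=0$, then $\Gamma=\beta_b^2P\sin^2\theta$ and $\gamma=\epsilon^2P$. The worst-case channels are $\tilde\bh_e+\epsilon\zeta\bw^H/\sqrt P$ with $|\zeta|=1$, and each satisfies $|\bh_j\bu_0|=\beta_e$. Since $m_j=(\bh_j\bw)^*(\bh_j\bu_0)+c\gamma$, we get $v\le\epsilon^2P\beta_e^2$. Then \eqref{eq:lo} gives $vP(1+\Gamma)^2\le(\Gamma-\gamma)^2$.

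In either case, Proposition~\ref{pr:cert}(ii) and \eqref{eq:ach} give the claim.

(d) Under \eqref{eq:all} we have $\eta\le1/12$, $\epsilon\le\beta_b\sin\theta/12$ and $\epsilon\beta_e\le\beta_b^2\sin^4\theta/12$. The right side of \eqref{eq:lo} is then at least $143/(12\sin^2\theta)>11.9/\sin^2\theta$. The right side of \eqref{eq:hi} is at most $8(12/11)^4/\sin^2\theta<11.4/\sin^2\theta$. Every $P$ thus satisfies one of the two conditions.

The statement about the number of beams follows from Section~\ref{sec:gauss}.

\section{Proof of Theorem \ref{th:two}}\label{ap:two}
Let $\mathbf n$ be a unit vector with $\bh_b\mathbf n=0$. By compactness, there are $d,G>0$ such that $|\bh_e\mathbf n|\ge d$ and $\|\bh_e\|\le G$ on $\mathcal H$. Dividing the power equally between a signal along $\bh_b^H$ and AN along $\mathbf n$ gives
\[
e^{\RAN}\ge\frac{1+\|\bh_b\|^2P/2}{1+G^2/d^2}.
\]
Every design has $\Gamma\le\|\bh_b\|^2P$. Hence optimal designs satisfy $1+\gamma\le2(1+G^2/d^2)$, while $\Gamma\to\infty$ as $P\to\infty$.

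If $\gamma=0$, all channels in $\mathcal H$ annihilate $\bw$ and are therefore parallel. The strongest of them dominates the rest, and the capacity for a single eavesdropper \cite{KW} gives $C=\RDT=\RAN$.

Suppose $\gamma>0$. Lemma~\ref{le:co} gives $|m(\bh_b)|\le\max_j|m_j|$. By \eqref{eq:m},
\[
\frac{|\bh_b\bu|^2}{1+q|\bh_b\bu|^2}\le\frac\gamma\Gamma\cdot\frac{G^2\|\bu\|^2}{1+qG^2\|\bu\|^2}.
\]
Once $\gamma/\Gamma\le1/2$, this implies $|\bh_b\bu|^2\le2(\gamma/\Gamma)G^2\|\bu\|^2$. The direction of $\bu$ thus tends to that of $\mathbf n$. For large $P$ we have $d\|\bu\|/2\le|\bh_j\bu|\le G\|\bu\|$ for every $j$. By \eqref{eq:m}, the first condition in \eqref{eq:cond} holds with $\kappa=4G^2/d^2$. The second holds for large $P$, since $\gamma$ is bounded and $\Gamma\to\infty$. Proposition~\ref{pr:cert}(i) completes the proof.

\section{Proof of Theorem \ref{th:three}}\label{ap:three}
Putting signal power $P/3$ on the first antenna and AN power $P/3$ on each of the others shows that
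\begin{equation}\label{eq:ex}
e^{\RAN}\ge(1+P/3)/2.
\end{equation}
For fixed $\Gamma$ and $\gamma$, the SINR constraints are linear in $(\bQ_x,\bQ_z)$. The channel model is invariant under a sign change of the third antenna. Averaging an optimal design with its reflection therefore gives an optimal block-diagonal design. By Proposition~\ref{pr:kkt}, this design has $\bQ_x=\bw\bw^H$ with $w_3=0$, and $\bQ_z=\mathrm{diag}(\bQ',\sigma)$ with $\bQ'$ of size $2\times2$. It has three further properties.

First, $\sigma>0$. Otherwise the channel $(1,0,1)$ would have the same SINR as Bob.

Second, $\bQ'\neq\mathbf0$. To see this, note that $w_1=2(w_1+w_2)-(w_1+2w_2)$, so one of $|w_1+w_2|$ and $|w_1+2w_2|$ is at least $|w_1|/3$. If $\bQ'=\mathbf0$, then $\gamma\ge\Gamma/(9(1+P/100))$, and hence $e^{\RAN}\le9(1+P/100)$. This contradicts \eqref{eq:ex} for $P\ge120$.

Third, $\bQ_z\bh_b^H\ne\mathbf0$. Otherwise $\be_2$ would lie in the range of $\bQ_z$, and \eqref{eq:kz} would give $\gamma\bJ_e\be_2=\mu\be_2$. The $(1,2)$ entry of $\bJ_e$ would then vanish. Every $\bh_j$ has first entry one and a nonnegative second entry, so all these second entries would be zero. Then $\bJ_e\be_2=\mathbf0$, contradicting $\mu>0$.

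We can consequently write the AN as $\bu U_1+\sqrt\sigma\,\be_3U_2$ plus an independent Gaussian vector. Here $u_3=0$, $\bh_b\bu\ne0$, and $(U_1,U_2)$ has the standard Gaussian density $\varphi$ on $\mathbb C^2$.

Index the six eavesdropper channels by $j=1,\dots,6$. Each has a nonzero third entry. So there is a vector $\mathbf d_j=(1,d_j)\in\mathbb C^2$ in the kernel of the map
\[
(U_1,U_2)\mapsto\bh_j(\bu U_1+\sqrt\sigma\,\be_3U_2).
\]
Let $\partial_j$ be the real directional derivative along $\mathbf d_j$, and let $\psi\ge0$ be smooth, nonzero and compactly supported on $\mathbb C^2$. For small $t>0$,
\[
\varphi+t\,\partial_1\cdots\partial_6\psi
\]
is a probability density. We use it for $(U_1,U_2)$ in place of $\varphi$.

Integration by parts shows that the moments up to order two are unchanged, and so is the power. The perturbation integrates to zero along each direction $\mathbf d_j$, so the noise at every Eve has the same Gaussian law as before. The marginal density of $U_1$, however, changes by $t$ times the sixth derivative, with respect to $\mathrm{Re}\,U_1$, of the marginal of $\psi$. This derivative is not identically zero, because that marginal is nonzero and compactly supported. Convolution with a Gaussian is injective, so Bob's total noise is now non-Gaussian, with unchanged first and second moments.

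Let the information symbol $S$ be $\mathcal{CN}(0,1)$, and let $ay_b$ be its linear minimum mean-square error estimate. The error $S-ay_b$ is non-Gaussian with variance $1/(1+\Gamma)$. With $h(\cdot)$ denoting differential entropy,
\[
I(S;y_b)\ge h(S)-h(S-ay_b)>\log(1+\Gamma).
\]
Every Eve still sees a degraded version of the Gaussian channel with SINR $\gamma$. A wiretap code \cite{CK} therefore achieves $I(S;y_b)-\log(1+\gamma)>\RAN(P)$.

\begin{thebibliography}{99}
\bibitem{Wyner} A. D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol. 54, 1975.
\bibitem{CK} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{LH} S. K. Leung-Yan-Cheong and M. E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, 1978.
\bibitem{KW} A. Khisti and G. W. Wornell, ``Secure transmission with multiple antennas I: The MISOME wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
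\bibitem{OH} F. Oggier and B. Hassibi, ``The secrecy capacity of the MIMO wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{LS} T. Liu and S. Shamai, ``A note on the secrecy capacity of the multiple-antenna wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{Liang} Y. Liang, G. Kramer, H. V. Poor, and S. Shamai, ``Compound wiretap channels,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2009.
\bibitem{EU} E. Ekrem and S. Ulukus, ``Degraded compound multi-receiver wiretap channels,'' arXiv:0910.3033.
\bibitem{LPV} T. Liu, V. Prabhakaran, and S. Vishwanath, ``The secrecy capacity of a class of parallel Gaussian compound wiretap channels,'' in \emph{Proc. IEEE ISIT}, 2008.
\bibitem{SL} R. F. Schaefer and S. Loyka, ``The secrecy capacity of compound Gaussian MIMO wiretap channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Abd} A. Abdelaziz, C. E. Koksal, H. El Gamal, and A. D. Elbayoumy, ``On the compound MIMO wiretap channel with mean feedback,'' arXiv:1701.07518.
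\bibitem{LYT} Z. Li, R. Yates, and W. Trappe, ``Achieving secret communication for fast Rayleigh fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol. 9, 2010.
\bibitem{Khisti} A. Khisti, ``Interference alignment for the multi-antenna compound wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{HS} J. Huang and A. L. Swindlehurst, ``Robust secure transmission in MISO channels based on worst-case optimization,'' \emph{IEEE Trans. Signal Process.}, vol. 60, 2012.
\bibitem{LM} Q. Li and W.-K. Ma, ``Spatially selective artificial-noise aided transmit optimization for MISO multi-Eves secrecy rate maximization,'' \emph{IEEE Trans. Signal Process.}, vol. 61, 2013.
\bibitem{GN} S. Goel and R. Negi, ``Guaranteeing secrecy using artificial noise,'' \emph{IEEE Trans. Wireless Commun.}, vol. 7, 2008.
\bibitem{BU} K. Banawan and S. Ulukus, ``MIMO wiretap channel under receiver side power constraints with applications to wireless power transfer and cognitive radio,'' arXiv:1607.01383.
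\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{GoN} A. Gohari and C. Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{Lam} M. Lamarca, ``Linear precoding for mutual information maximization in MIMO systems,'' in \emph{Proc. ISWCS}, 2009.
\bibitem{RPD} G. Reeves, H. D. Pfister, and A. Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE ISIT}, 2018.
\bibitem{Gross} L. Gross, ``Logarithmic Sobolev inequalities,'' \emph{Amer. J. Math.}, vol. 97, 1975.
\bibitem{CCE} E. A. Carlen and D. Cordero-Erausquin, ``Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities,'' \emph{Geom. Funct. Anal.}, vol. 19, 2009.
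\bibitem{BV} S. Boyd and L. Vandenberghe, \emph{Convex Optimization}. Cambridge Univ. Press, 2004.
\end{thebibliography}
\end{document}
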